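\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Remarks on the number of constraints needed to induce
generalized uncertainty principles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eune and Kim obtained the $D$-dimensional Kempf algebra as a Dirac
bracket by adding $D$ canonical pairs to the ordinary phase space and
removing them with second class constraints. We extend this
construction to every nondegenerate deformed bracket and find the
optimal number of auxiliary pairs. For $D\ge2$ it is $D$ for algebras
with commuting momenta, $D+1$ for isotropic algebras, and $2D-1$ in
general. The Eune--Kim system is minimal except in the Snyder limit,
where one pair is enough. For $D\ge3$, the simplest algebra with both a
minimal length and a minimal momentum cannot be induced with $D$ pairs,
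whatever its higher order terms are. A generic quadratic deformation
needs all $2D-1$ pairs.
\end{abstract}

\maketitle

Many approaches to quantum gravity suggest that distances cannot be
resolved below a minimal length. The generalized uncertainty principle
(GUP) describes this effect by deforming the Heisenberg
algebra~\cite{Maggiore,KMM,Kempf97}. In $D$ dimensions, and in the
language of Poisson brackets, the most widely used deformations are
\begin{equation}
\begin{gathered}
 \{x_i,p_j\}_{\rm GUP}=f\delta_{ij}+g\,p_ip_j,\qquad
 \{p_i,p_j\}_{\rm GUP}=0,\\
 \{x_i,x_j\}_{\rm GUP}=\Big(g-\frac{2hf'}{f}\Big)L_{ij},
\end{gathered}
\label{gup}
\end{equation}
where $f$ and $g$ are functions of $p^2$, $h=f+p^2g$, and
$L_{ij}=x_ip_j-x_jp_i$. Kempf's algebra~\cite{Kempf97} has
$f=1+\beta p^2$ and $g=\beta'$, and it reduces to Snyder's algebra for
$\beta=0$. To describe a minimal momentum as well, one lets the
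deformation depend on the position~\cite{Kempf94,Pachol}. With
$z=(x,p)$, such an extended GUP reads
\begin{equation}
\begin{aligned}
 \{x_i,p_j\}_{\rm GUP}&=(1+\alpha x^2+\beta p^2)\delta_{ij}
   +\alpha'x_ix_j+\beta'p_ip_j+O(|z|^3),\\
 \{x_i,x_j\}_{\rm GUP}&=(\beta'-2\beta)L_{ij}+O(|z|^3),\\
 \{p_i,p_j\}_{\rm GUP}&=(\alpha'-2\alpha)L_{ij}+O(|z|^3).
\end{aligned}
\label{egup}
\end{equation}
The simplest case $\alpha'=\beta'=0$ is also the leading order of the
Euclidean Yang--Poisson algebra~\cite{MM}.

Deformed brackets may also originate from second class
constraints~\cite{Dirac}. The Snyder and Snyder--de Sitter algebras have
been obtained by gauge fixing models with extra
dimensions~\cite{RZ,CM}. Another route starts from a first order
Lagrangian~\cite{FJ}; it applies to any exact symplectic form and has
been used for Snyder and GUP algebras~\cite{BKS,PG}. On that route,
however, $x$ and $p$ are commuting configuration variables before the
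constraints are imposed, so the undeformed Heisenberg relation between
them is absent. More recent work has studied the symplectic structure of
GUP theories~\cite{BSM}, the reduction of an already deformed phase
space~\cite{BS}, and symplectic realizations of generalized Snyder
algebras~\cite{KL}.

Closest to our subject is the construction of Eune and Kim~\cite{EK}.
They keep the canonical brackets of $x$ and $p$, add $D$ canonical
pairs, and find by trial and error $2D$ constraints whose Dirac brackets
form Kempf's algebra. The whole deformation is thereby attributed to the
auxiliary variables. It is natural to ask which algebras can be explained
in this way, and how many auxiliary variables are needed. This question
turns out to be related to the Clebsch parametrization of fluid
mechanics. There it is known that $n-1$ Clebsch pairs suffice in $n$
dimensions~\cite{Yoshida}, and that one pair can fail in three dimensions
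near a zero of the vorticity~\cite{GH}. The first fact gives our general
upper bound, and the second suggests looking for obstructions at a point
where the deformation vanishes. To our knowledge, the optimal numbers
found below have not been determined before.

In this paper we answer both questions. Throughout, $D\ge2$ and an
\emph{algebra} is a smooth Poisson bracket on $\mathbb R^{2D}$ whose
matrix $\Lambda^{ab}=\{z^a,z^b\}_{\rm GUP}$ is everywhere invertible. It
is \emph{isotropic} if it is invariant under $O(D)$ acting on $x$ and
$p$. We say that it is \emph{induced with $k$ pairs} if, on the canonical
phase space of $(x_i,p_i)$ and $k$ further pairs
$(\tilde x_I,\tilde p_I)$, there are $2k$ second class constraints which
determine $\tilde x_I$ and $\tilde p_I$ as smooth functions of $z$ and
give $\{z^a,z^b\}_{\rm D}=\Lambda^{ab}$ on the constraint surface. Let
$\kappa$ be the least such $k$. We shall prove the following statements.
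\begin{itemize}
\item[(i)] Every algebra can be induced, and $\kappa\le2D-1$. If it is
isotropic then $\kappa\le D+1$, and if its momenta commute then
$\kappa\le D$.

\item[(ii)] In Eq.~\eqref{gup}, let $f$ and $g$ be real analytic for
$p^2\ge0$, with $f(0)=1$ and $f,h>0$. Then $\kappa=D$ if $f\not\equiv1$,
while $\kappa=1$ if $f\equiv1$ and $g\not\equiv0$.

\item[(iii)] Let $D\ge3$, and let an algebra have the
expansion~\eqref{egup} with
\begin{equation}
 \alpha\beta>0,\qquad (2\alpha-\alpha')(2\beta-\beta')>0 .
 \label{cond}
\end{equation}
Then $\kappa\ge D+1$ whatever the higher order terms are, with equality
if the algebra is isotropic. The same holds for $D=2$ when
$\alpha'=\alpha$ and $\beta'=\beta$. If the second inequality
in~\eqref{cond} fails, suitable higher order terms give $\kappa\le D$.

\item[(iv)] Consider the algebras which differ from the canonical one by
$\Lambda_2(z)+O(|z|^3)$, where $\Lambda_2$ is homogeneous quadratic. The
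possible $\Lambda_2$ form a vector space. Outside a proper algebraic
subset of this space, $\kappa=2D-1$ whatever the higher order terms are.
\end{itemize}
In particular, each of the three bounds in (i) is attained for every
$D\ge2$.

Let us first compute the Dirac brackets of a general system of this
kind. Write $\zeta=(\tilde x,\tilde p)$, and let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\tilde J$ be the canonical bracket matrices of $z$ and $\zeta$. On the
constraint surface, the Dirac bracket does not depend on the regular
constraints chosen to describe that surface. We may therefore take
\begin{equation}
 \Omega=\zeta-F(z)\approx0 .
\end{equation}
With $A=\partial F/\partial z$, the matrix of the Poisson brackets of the
constraints is $C=\tilde J+AJA^T$. Sylvester's determinant identity gives
$\det C=\det(J+A^T\tilde JA)$. When this is nonzero, the Woodbury formula
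gives
\begin{equation}
 \{z,z^T\}_{\rm D}=J-JA^TC^{-1}AJ=-(J+A^T\tilde JA)^{-1}.
 \label{dirac}
\end{equation}
Hence the invertibility of $\Lambda$ is necessary, and we have lost
nothing by assuming it.

Let $\omega=-\frac12(\Lambda^{-1})_{ab}\,dz^a\wedge dz^b$, which is
closed by the Jacobi identity, and let $\omega_0=dx_i\wedge dp_i$. By
Eq.~\eqref{dirac}, the constraints are second class and induce $\Lambda$
if and only if
\begin{equation}
 \sigma\equiv\omega-\omega_0
 =\sum_{I=1}^k d\tilde x_I(z)\wedge d\tilde p_I(z).
 \label{master}
\end{equation}
In matrix form this reads $\sigma=A^T\tilde JA$, so the rank of $\sigma$
is at most $2k$. A pair constrained to vanish can always be added, so to
prove $\kappa>k$ it is enough to exclude exactly $k$ pairs. For a
Hamiltonian $H(x,p)$, the consistency conditions fix the multipliers and
produce no further constraints. The equations of motion are then
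$\dot z^a=\Lambda^{ab}\partial_bH$, as in the deformed theory.

We now construct the constraints required for (i). The form $\sigma$ has
the primitive
\begin{equation}
 \theta_z(\xi)=\int_0^1 t\,\sigma_{tz}(z,\xi)\,dt,\qquad d\theta=\sigma,
 \label{theta}
\end{equation}
where the subscript indicates the point of evaluation. For a linear
subspace $V\subset\mathbb R^{2D}$, we denote by $\sigma|_V$ the form
evaluated on vectors of $V$ at an \emph{arbitrary} point $z$. Suppose
that $V$ has codimension $r$ and $\sigma|_V=0$. Choose linear coordinates
$(q,y)$ such that $V=\{q_1=\dots=q_r=0\}$. Then $\theta$ is closed on each
plane of constant $q$. On these planes it equals the differential of
\[
 \phi(q,y)=\int_0^1\theta_{(q,ty)}\big((0,y)\big)\,dt .
\]
Thus $\theta-d\phi$ has no $dy$ components, that is,
\begin{equation}
 \theta-d\phi=\sum_{I=1}^r\pi_I(z)\,dq_I .
 \label{gauge}
\end{equation}
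The $r$ pairs $\tilde x_I=\pi_I$, $\tilde p_I=q_I$ solve
Eq.~\eqref{master}.

Every line $V$ satisfies $\sigma|_V=0$, so $\kappa\le2D-1$, as in
Ref.~\cite{Yoshida}. If the momenta commute, the $pp$ block of $\Lambda$
vanishes, and hence so does the $xx$ block of $\Lambda^{-1}$. We can then
take $V=\{p=0\}$, which gives $\kappa\le D$.

For an isotropic algebra, $\theta_z(\xi)$ in Eq.~\eqref{theta} is a
smooth $O(D)$-invariant function of four vectors, namely $x$, $p$, and
the two halves of $\xi$. By Schwarz's theorem~\cite{Schwarz}, a smooth
invariant of a compact linear group is a smooth function of generators
of the polynomial invariants. Here these generators are the scalar
products~\cite{Weyl}. Differentiating with respect to $\xi$ at $\xi=0$,
we obtain
\[
 \theta=a_1\,x\cdot dx+a_2\,p\cdot dx+a_3\,x\cdot dp+a_4\,p\cdot dp ,
\]
where $a_1,\dots,a_4$ are smooth functions on $\mathbb R^3$ evaluated at
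$(u,v,w)=(x^2/2,\,x\cdot p,\,p^2/2)$. Put
$\phi=\int_0^v a_2(u,v',w)\,dv'$. Since $p\cdot dx=dv-x\cdot dp$,
\[
 \theta-d\phi=(a_1-\partial_u\phi)\,du
 +\big[(a_3-a_2)x+(a_4-\partial_w\phi)p\big]\cdot dp .
\]
Therefore one scalar pair and one vector pair suffice, with the
covariant constraints
\begin{equation}
\begin{aligned}
 \tilde x_0&\approx a_1-\partial_u\phi, &\tilde p_0&\approx x^2/2,\\
 \tilde x_i&\approx(a_3-a_2)x_i+(a_4-\partial_w\phi)p_i,\qquad
 &\tilde p_i&\approx p_i .
\end{aligned}
\label{iso}
\end{equation}
This completes the proof of (i).

Next, consider the algebra~\eqref{gup}, and put
$E_{ij}=f\delta_{ij}+gp_ip_j$. Its brackets are those of $x=EX$ and $p$,
where $(X,p)$ are canonical. Hence
\begin{equation}
 \sigma=d(x_iM_{ij}\,dp_j),\qquad M=E^{-1}-1 .
\end{equation}
The constraints $\tilde x\approx Mx$ and $\tilde p\approx p$ solve
Eq.~\eqref{master}; for Kempf's algebra they are equivalent to those of
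Ref.~\cite{EK}. The eigenvalue of $M$ is $1/h-1$ along $p$ and $1/f-1$
in the $D-1$ transverse directions. If $f\equiv1$ and $g\not\equiv0$,
then $M_{ij}=-gp_ip_j/h$ and $\sigma\ne0$. The single pair
\begin{equation}
 \tilde x\approx-\frac{g}{h}\,x\cdot p,\qquad \tilde p\approx\frac{p^2}{2}
\end{equation}
solves Eq.~\eqref{master}, so $\kappa=1$. If $f\not\equiv1$ and
$h\not\equiv1$, analyticity shows that $M$ is invertible for small
$p\ne0$. There $\det\sigma=(\det M)^2\ne0$, so $\kappa=D$.

In the remaining case $f\not\equiv1$, $h\equiv1$, suppose that $D-1$
pairs suffice. At a point $(0,p)$ with small $p\ne0$, the form
$\sigma=M_{ij}dx_i\wedge dp_j$ has rank $2D-2$. Thus $A$ is onto and
$\ker A=\ker\sigma$. Since $Mp=0$, this kernel contains the radial
momentum direction. It follows that $F(0,p)$ is constant along rays near
$p=0$, and by continuity at the origin it is constant near $p=0$. Then
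$A$ annihilates all momentum directions, which forces $M=0$. This
contradiction proves (ii).

Counting the rank of $\sigma$ can never show that more than $D$ pairs
are needed. For (iii) and (iv) we use instead the behavior of the
constraints at the origin. If $\Lambda=J+\Lambda_2+O(|z|^3)$, then
$\sigma=\sigma_2+O(|z|^3)$, where $\sigma_2$ has the matrix
$J\Lambda_2J$. It belongs to the vector space $Z$ of closed two-forms with
homogeneous quadratic coefficients.

Every element of $Z$ arises in this way. Indeed, let $\theta_3$ be a
primitive with homogeneous cubic coefficients, and let $\chi$ be a smooth
radial function of compact support which equals one near the origin. The
form
\begin{equation}
 \omega=\omega_0+d\big[\chi(z/R)\,\theta_3\big]
 \label{completion}
\end{equation}
differs from $\omega_0$ by $O(R^2)$ uniformly, so it is nondegenerate for
small $R$. It is isotropic whenever $\theta_3$ is.

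We claim that \emph{some algebra with leading deformation $\sigma_2$ is
induced with $k$ pairs if and only if there are a subspace $V$ of
codimension $r\le k$ and quadratic forms $G_I,K_I$ on $\mathbb R^{2D}$
such that}
\begin{equation}
 \sigma_2|_V=\sum_{I=1}^{s}(dG_I\wedge dK_I)|_V,\qquad s=k-r .
 \label{crit}
\end{equation}
To prove necessity, translate $\zeta$ so that $F(0)=0$, and let
$V=\ker A(0)$ have codimension $r$. Since $\sigma(0)=0$, the form
$\tilde J$ vanishes on the image of $A(0)$. Hence $r\le k$, and after a
linear canonical transformation of $\zeta$ this image is spanned by the
last $r$ of the $\tilde p$ axes. The corresponding functions
$\tilde p_I(z)$ have independent linear parts, whose common kernel is
$V$. All other components of $F$ are $O(|z|^2)$.

By the inverse function theorem, a local change of coordinates
$z\to z+O(|z|^2)$ makes these $r$ functions exactly linear. It leaves
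$\sigma_2$ unchanged, because $\sigma$ has no constant or linear term. In
the new coordinates the last $r$ terms of Eq.~\eqref{master} vanish on
vectors of $V$. Taking the quadratic part of what remains gives
Eq.~\eqref{crit}, where $G_I$ and $K_I$ are the quadratic Taylor terms of
$\tilde x_I$ and $\tilde p_I$.

Conversely, assume Eq.~\eqref{crit} and apply Eqs.~\eqref{theta}
and~\eqref{gauge} to $\sigma_2-\sum_I dG_I\wedge dK_I$. This shows that
$\sigma_2$ has a primitive
$\theta_3=\sum_{I\le r}\pi_Idq_I+\sum_{I\le s}G_IdK_I$ with cubic $\pi_I$.
The algebra~\eqref{completion} is then induced with the $k$ pairs
$(\chi\pi_I,q_I)$ and $(\chi G_I,K_I)$. This proves the claim.

Let us apply this criterion to the extended GUP~\eqref{egup}. With
$\ell=\alpha x^2+\beta p^2$, its leading deformation is
\begin{equation}
\begin{split}
 \sigma_2={}&-(\ell\,\delta_{ij}+\alpha'x_ix_j+\beta'p_ip_j)\,
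   dx_i\wedge dp_j\\
 &+(2\alpha-\alpha')(x\cdot dx)\wedge(p\cdot dx)
  +(2\beta-\beta')(x\cdot dp)\wedge(p\cdot dp).
\end{split}
\label{s2a}
\end{equation}
In terms of $\lambda=\frac12(x\cdot dp-p\cdot dx)$, this can be written as
\begin{equation}
 \sigma_2=-d(\ell\lambda)
 +d\big[(\alpha-\alpha')u-(\beta-\beta')w\big]\wedge dv .
 \label{s2b}
\end{equation}
The form is closed and $O(D)$-invariant, so isotropic algebras with the
expansion~\eqref{egup} exist for all values of the parameters. Set $e=0$
if $\alpha'=\alpha$ and $\beta'=\beta$, in which case the last term of
Eq.~\eqref{s2b} is absent, and set $e=1$ otherwise. The dimensions
covered by (iii) are $D\ge2+e$.

Assume~\eqref{cond}, and suppose that Eq.~\eqref{crit} holds with $k=D$.
Let $\omega_0|_V$ have rank $2\rho$ and a kernel of dimension $\nu$, so
that
\begin{equation}
 s=\dim V-D=2\rho+\nu-D\ge0 .
 \label{s}
\end{equation}
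We first show that $\rho=0$. To any $\tau\in Z$ we assign the function
\[
 B_\tau(z,y)=\frac14\frac{d}{dt}\Big|_{t=0}\tau_{z+ty}(z,y),
 \qquad z,y\in V,
\]
which depends only on $\tau|_V$. Direct substitution gives
\begin{equation}
 B_{dG\wedge dK}=G(z)K(y)-K(z)G(y),\qquad
 B_{d(\ell\lambda)}=\ell(z,y)\,\omega_0(z,y),
 \label{B}
\end{equation}
where $\ell(z,y)$ is the symmetric bilinear form with
$\ell(z,z)=\ell(z)$. By the rank of $B_\tau$ we mean the dimension of the
span of the functions $B_\tau(\cdot,y)$, $y\in V$. Equations~\eqref{crit},
\eqref{s2b}, and~\eqref{B} show that the rank of $B_{d(\ell\lambda)}$ is
at most $2(s+e)$.

This rank can also be computed directly. Since $\alpha\beta>0$, one of
$\pm\ell$ is a Euclidean metric on $V$. With respect to it, $\omega_0|_V$
is a real antisymmetric operator with eigenvalues $i\mu_a$. Among the
$\mu_a$, there are $\rho$ positive, $\rho$ negative, and $\nu$ zero ones.
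If $c_a$ are the coordinates in an orthonormal complex eigenbasis, then
\[
 \ell(z,y)\,\omega_0(z,y)=\pm\frac i2\sum_{a,b}(\mu_a+\mu_b)\,
 c_a(z)c_b(z)\,\overline{c_a(y)c_b(y)} .
\]
The monomials $c_ac_b$ with $a\le b$ are linearly independent. The rank
is therefore the number of pairs $a\le b$ with $\mu_a+\mu_b\ne0$. There
are $\rho(\rho+1)$ pairs in which both numbers are positive or both are
negative, and $2\rho\nu$ pairs in which exactly one is zero. Thus
$\rho(\rho+1)+2\rho\nu\le2(s+e)$, which by Eq.~\eqref{s} becomes
\begin{equation}
 \tfrac12(\rho-1)(\rho-2)+\nu(\rho-1)+(D-1-e)\le0 .
\end{equation}
For an integer $\rho\ge1$, the first two terms are nonnegative and the
last is positive. Hence $\rho=0$.

A subspace on which $\omega_0$ vanishes has dimension at most $D$.
Equations~\eqref{s} and~\eqref{crit} now give
\begin{equation}
 \dim V=D,\qquad \omega_0|_V=0,\qquad \sigma_2|_V=0 .
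 \label{lag}
\end{equation}
Suppose that $e=0$. Then $\sigma_2|_V=-(d\ell\wedge\lambda)|_V$. Consider
the linear map $z\mapsto(d\ell_z|_V,\lambda_z|_V)$ from $\mathbb R^{2D}$ to
$V^*\oplus V^*$. If $\lambda_z|_V=\frac12\omega_0(z,\cdot)|_V=0$, then
$z\in V$ because $V$ is Lagrangian. If also $d\ell_z|_V=0$, then
$\ell(z)=0$ and so $z=0$. The map is thus injective, and hence onto. Since
$D\ge2$, we can choose $z$ so that the two covectors are independent,
contrary to Eq.~\eqref{lag}.

Suppose now that $e=1$, so that $D\ge3$. For a vector $\xi=(a,b)\in V$
with position part $a$ and momentum part $b$, form the $D\times2$ matrix
\[
 Y=\Big(\sqrt{|2\alpha-\alpha'|}\;a,\ \sqrt{|2\beta-\beta'|}\;b\Big),
\]
which determines $\xi$. The terms of $\sigma_2(\xi,\xi')$ that are
bilinear in $x$ and $p$ come only from the second line of
Eq.~\eqref{s2a}. Its two coefficients have the same sign, so
$\sigma_2|_V=0$ implies
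\begin{equation}
 YY'^T=Y'Y^T\qquad\text{for all }\xi,\xi'\in V .
 \label{YY}
\end{equation}
Choose $\eta\in\mathbb R^D$ such that the linear map
$\xi\mapsto Y^T\eta$ from $V$ to $\mathbb R^2$ is nonzero. If $\xi'$ is in
its kernel, Eq.~\eqref{YY} gives $Y'(Y^T\eta)=0$ for all $\xi$, so $Y'$
annihilates the image. If the image is $\mathbb R^2$, the kernel is
therefore zero. If the image is a line, every element of the kernel has
the form $Y=c\,\varepsilon^T$, where $c\in\mathbb R^D$ and $\varepsilon$
is a fixed unit normal to that line. For two such elements
Eq.~\eqref{YY} reads $cc'^T=c'c^T$, so the kernel has dimension at most
one. In either case $\dim V\le2$, again contrary to Eq.~\eqref{lag}. We
conclude that $\kappa\ge D+1$.

For isotropic algebras this bound is attained by the
constraints~\eqref{iso}, which to leading order can be taken as
\begin{equation}
 \tilde x_0\approx(\alpha'-2\alpha)\,x\cdot p,\quad
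 \tilde p_0\approx\frac{x^2}{2},\quad
 \tilde x_i\approx-\ell\,x_i-\beta'(x\cdot p)\,p_i,\quad
 \tilde p_i\approx p_i .
\end{equation}
If instead $(2\alpha-\alpha')(2\beta-\beta')\le0$, there is a real pair
$(t_1,t_2)\ne0$ with $(2\alpha-\alpha')t_1^2+(2\beta-\beta')t_2^2=0$. On
$V=\{(t_1a,t_2a):a\in\mathbb R^D\}$ the second line of Eq.~\eqref{s2a}
vanishes. So does the first, because its coefficient matrix is symmetric.
Thus Eq.~\eqref{crit} holds with $k=r=D$, and (iii) is proved.

Finally, we turn to (iv). Put $n=2D$. We must show that
Eq.~\eqref{crit} has no solution with $k=n-2$ for generic
$\sigma_2\in Z$. Fix a subspace $V$ of dimension $m=n-r$. Then
$2\le m\le n$ and $s=m-2$. We use linear coordinates $(q,y)$ as before
and write $N=m(m+1)/2$.

The restriction $\sigma_2|_V$ is a two-form in $dy$ which is closed at
fixed $q$ and has coefficients quadratic in $(q,y)$. Every such form is
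the restriction of an element of $Z$, as one sees by taking a polynomial
primitive in $y$ and applying the full exterior derivative. By the
polynomial Poincar\'e lemma, the closed two-forms in $m$ variables with
homogeneous coefficients of degree $j$ form a space of dimension
$m\binom{m+j}{j+1}-\binom{m+j+1}{j+2}$. Summing over the degrees
$j=2,1,0$ in $y$, we find that restriction maps $Z$ onto a space of
dimension
\begin{equation}
 T=\binom N2+\frac{m(m^2-1)}{3}\,r+\binom m2\binom{r+1}{2}.
\end{equation}

The right-hand side of Eq.~\eqref{crit} depends on $G_I$ and $K_I$ only
modulo quadratic forms in $q$. Their classes lie in a space of dimension
$Q=N+mr$. Moreover, the right-hand side is a linear function of the
bivector $\sum_IG_I\wedge K_I$, which has rank at most $2s$. Note that
$N-2s=(m^2-3m+8)/2\ge3$, so in particular $2s\le Q$. The antisymmetric
$Q\times Q$ matrices of rank at most $2s$ then form an algebraic set of
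dimension $s(2Q-2s-1)$. For fixed $V$, the forms $\sigma_2$ satisfying
Eq.~\eqref{crit} thus have codimension at least $T-s(2Q-2s-1)$ in $Z$.

Now let $V$ vary in the Grassmannian, which has dimension $mr$. All the
sets involved are semialgebraic, and projection does not increase the
dimension of such sets~\cite{BCR}. The forms satisfying Eq.~\eqref{crit}
for some $V$ of dimension $m$ therefore have codimension at least
\begin{equation}
\begin{split}
 &T-s(2Q-2s-1)-mr\\
 &\qquad=\binom{N-2s}{2}
 +mr\left[\frac{(m-2)(m-4)}{3}+\frac{(m-1)(r+1)}{4}\right].
\end{split}
\end{equation}
The first term is at least $3$. The square bracket is positive for every
$m\ge2$: its first term is negative only for $m=3$, where it equals
$-1/3$ while the second is at least $1/2$. The union over
$m=2,\dots,n$ is thus a semialgebraic set of positive codimension, and
its Zariski closure has the same dimension~\cite{BCR}. Outside this
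proper algebraic subset of $Z$ we have $\kappa>2D-2$. Together with (i),
this proves (iv).

In conclusion, every nondegenerate deformation of the canonical brackets
is a Dirac bracket of a system in which $x$ and $p$ are canonical before
the constraints are imposed. The optimal numbers of second class
constraints are $2D$ for algebras with commuting momenta, $2D+2$ for
isotropic algebras, and $4D-2$ in general; in three dimensions they are
$6$, $8$, and $10$. The doubling used in Ref.~\cite{EK} is thus minimal
for Kempf's algebra with $\beta\neq0$, but it fails for the simplest
extended GUP when $D\ge3$. The lower bounds assume no symmetry of the
constraints and hold in every neighborhood of the origin. By Darboux's
theorem, they remain valid when the auxiliary variables range over an
arbitrary symplectic manifold, such as the phase space of classical
spins. As in Ref.~\cite{EK}, the results concern classical brackets, and
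we have not addressed operator ordering.

\end{document}
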